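\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[parfill]{parskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Sn}{\mathfrak{S}}
\newcommand{\w}[1]{\mathtt{#1}}
\newcommand{\sh}{\mathsf{sh}}
\newcommand{\Inv}{\mathsf{Inv}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\on}{\theta_J^{\mathrm{on}}}
\newcommand{\out}{\theta_J^{\mathrm{out}}}

\begin{document}

\title{Knuth moves, Kostant's problem and type $A_6$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The module $\theta_{x^{-1}}L(y)$ in category $\mathcal{O}$ for $\mathfrak{sl}_n(\mathbb{C})$ does not change when the same Knuth move is applied to $x$ and $y$. From this we derive short proofs of three theorems of Creedon and Mazorchuk: certain consecutive patterns force Kostant negativity, Kostant's problem has an explicit answer in type $A_6$, and the indecomposability conjecture holds in type $A_6$. No computer calculation is needed.
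\end{abstract}

\maketitle

{\bf Keywords:} Kostant's problem, Knuth moves, projective functors.

\section{Introduction}

Each permutation $w\in\Sn_n$ labels a simple module $L(w)$ in the principal block of category $\mathcal{O}$ for $\mathfrak{sl}_n$. \emph{Kostant's problem}, see \cite{Jo80}, asks whether every adjointly finite linear endomorphism of $L(w)$ comes from the enveloping algebra. Depending on the answer, $w$ is called \emph{Kostant positive} or \emph{Kostant negative}. A companion question is the \emph{Indecomposability Conjecture} of \cite{KiM16}, which predicts that an indecomposable projective functor never sends $L(w)$ to a decomposable module.

Kostant's problem was answered for $n\leq5$ in \cite{KM10} and for $n=6$ in \cite{KMM23}. Creedon and Mazorchuk \cite{CM25} then showed that six consecutive patterns force a negative answer (the first one appears in \cite{CM24}), and they settled both questions for $n=7$. Their classification combines the smaller ranks, the fully commutative case \cite{MMM24}, the criterion \cite[Theorem~8.16]{KMM23} and GAP3 calculations in the Hecke algebra.

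There have been two developments since. By \cite{CM26a}, negativity always passes from a consecutive pattern to the whole permutation. This rests on an equivalence of categories from \cite{CMZ19}, and together with \cite{KM10} it gives a second proof of the pattern theorem. Also, Venturini found a gap in the half of \cite[Theorem~8.16]{KMM23} that yields positive answers. Ko and Mazorchuk \cite{KoM26} closed it for $n\leq7$ by a further case analysis.

We deduce all three theorems of \cite{CM25} from one observation: applying the same Knuth move to $x$ and $y$ does not change $\theta_{x^{-1}}L(y)$. If this module is non-zero and a sequence of moves brings $y$ back to itself but changes $x$, then $y$ is negative. Two sequences, of two and four moves, prove the pattern theorem. If the moves turn $x$ into the longest element of a parabolic subgroup, then the homomorphism space that governs positivity can be read off. What is left to check is the rewriting of words with at most seven letters.

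Besides classical facts, our solution of Kostant's problem uses only left cell invariance \cite{MS08} and K{\aa}hrstr\"om's parabolic reduction \cite{K10}. It treats all $n\leq7$ at once and does not depend on the earlier classifications or on \cite[Theorem~8.16]{KMM23}. For the Indecomposability Conjecture we use, as \cite{CM25} does, the reductions and the case $n\leq6$ from \cite{CMZ19}.

The main observation is a module-theoretic form of the star operations of Vogan \cite{Vo79} and Kazhdan and Lusztig \cite[Section~4]{KL79}. Its closest forerunner in this subject is the lemma on compatible Bruhat walks in \cite[Section~3]{CM25}. Testing positivity by comparing multiplicities goes back to \cite{KM10}, see also \cite[Sections~3 and~4]{KoM26}. Our fifteen minimal negative cells are the cuspidal ones, which \cite{CM26a} extracts from the known classification. Several of our sequences of moves were suggested by isomorphisms computed in \cite{CM25}.

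Section~\ref{s2} fixes notation and states what we quote. Section~\ref{s3} contains the main observation and the pattern theorem. Kostant's problem for $n\leq7$ is solved in Section~\ref{s4}, and indecomposability is proved in Section~\ref{s5}.

\section{Preliminaries}\label{s2}

\subsection{Permutations and Words}

For $w\in\Sn_n$, put $\Inv(w)=\{(j,k)\mid j<k,\ w(j)>w(k)\}$, and let $D(w)=\{i\mid w(i)>w(i+1)\}$ be the set of \emph{descents}. The other $i<n$ are \emph{ascents}. We write $s_i$ for the simple reflections and $w_J$ for the longest element of $\langle s_j\mid j\in J\rangle$.

A word $u=u_1\cdots u_n$ in positive integers also stands for the permutation with
\[ \Inv(u)=\{(j,k)\mid j<k,\ u_j\geq u_k\}. \]
Thus equal letters count as decreasing: $\w{1122}$ stands for $\w{2143}$, and $\w{12113}$ for $\w{34215}$. The \emph{consecutive patterns} of $u$ are the permutations given by its segments $u_j\cdots u_k$.

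The \emph{Knuth move} $\kappa_i$ is defined on $u$ when exactly one of $i,i+1$ is a descent. It rewrites the letters in positions $i,i+1,i+2$ by the rules
\[ bac\leftrightarrow bca\quad(a\leq b<c),\qquad\qquad acb\leftrightarrow cab\quad(a<b\leq c). \]
Afterwards the other one of $i,i+1$ is the descent.

\subsection{Tableaux and Lattice Words}\label{s2.2}

Let $\mathtt{P}_w$ and $\mathtt{Q}_w$ be the insertion and recording tableaux of $w$, and $\sh(w)$ their shape. We write $\succeq$ for the dominance order and $\lambda'$ for the transpose of $\lambda$. The following facts are standard, see \cite[Chapter~3]{Sa01}. Two permutations have the same $\mathtt{P}$ if and only if they are connected by Knuth moves. The tableau $\mathtt{Q}_w$ determines $D(w)$, the tableau $\mathtt{Q}_{\kappa_iw}$, and the recording tableau of each consecutive pattern of $w$. Finally, $\mathtt{P}_{w^{-1}}=\mathtt{Q}_w$, and $\mathtt{Q}_{w_0w}$ is the transpose of $\mathtt{Q}_w$, where $w_0$ is the longest element of $\Sn_n$.

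In a \emph{lattice word}, every prefix contains $r-1$ at least as often as $r$, for all $r\geq2$. For such a word $u$, the entry $j$ lies in column $u_j$ of $\mathtt{Q}_u$. So every standard tableau is $\mathtt{Q}_u$ for exactly one lattice word $u$, and the \emph{content} of $u$ (its list of letter multiplicities) is $\sh(u)'$. We call $u$ \emph{prime} if no proper non-empty suffix is a lattice word. Every lattice word is uniquely a concatenation of prime ones.

For lattice words $u$ and $v$, let $u\ominus v$ be the word $uv$ with the letters of $u$ raised above those of $v$. Inserting the small letters only pushes the columns of $\mathtt{P}_u$ downwards, so
\begin{equation}\label{skew}
\mathtt{Q}_{u\ominus v}=\mathtt{Q}_{uv}.
\end{equation}

\subsection{The Left Kazhdan-Lusztig Order}

Let $\leq_L$ be the left preorder, with minimum $e$, and let $\mu$ be the symmetric Kazhdan-Lusztig $\mu$-function. By \cite{KL79} and \cite[Section~5]{Ge06}, we have $x\sim_Ly$ if and only if $\mathtt{Q}_x=\mathtt{Q}_y$, and
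\begin{align}
\Inv(x)\subseteq\Inv(y)&\implies x\leq_Ly,\label{weak}\\
x\leq_Ly&\implies D(x)\subseteq D(y),\text{ and either }x\sim_Ly\text{ or }\sh(x)\succ\sh(y).\label{order}
\end{align}
If $\kappa_iw$ is defined, then \cite[(2.3.f)]{KL79} gives
\begin{equation}\label{star}
\mu(w,z)=\delta_{z,\kappa_iw}\quad\text{whenever}\quad D(z)\cap\{i,i+1\}=\{i,i+1\}\setminus D(w).
\end{equation}

\subsection{Projective Functors}\label{s2.4}

Let $L(w)$, $\Delta(w)$ and $P(w)$ be the simple, Verma and indecomposable projective modules in the principal block $\mathcal{O}_0$, with $L(e)$ trivial. Let $\theta_w$ be the projective functor with $\theta_w\Delta(e)\cong P(w)$, see \cite{BG80}. It is exact and biadjoint to $\theta_{w^{-1}}$. We abbreviate $\theta_j=\theta_{s_j}$ and put
\[ M(x,y):=\theta_{x^{-1}}L(y). \]
We use the following standard facts, see \cite{BG80,Ja83,CMZ19}.
\begin{itemize}
\item[(F1)] $M(x,y)\neq0$ if and only if $x\leq_Ly$. In particular, $M(x,y)=0$ unless $D(x)\subseteq D(y)$.
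\item[(F2)] If $j\notin D(x)$, then $\theta_{x^{-1}}\theta_j\cong\bigoplus_{z:\,j\in D(z)}\theta_{z^{-1}}^{\oplus\mu(x,z)}$. If $s_j$ does not occur in a reduced word of $x$, the only summand is $\theta_{(xs_j)^{-1}}$.
\item[(F3)] If $j\in D(y)$, then $\theta_jL(y)$ has top $L(y)$ and socle $L(y)$. Its other composition factors are the $L(z)$ with $j\notin D(z)$, each occurring $\mu(y,z)$ times.
\item[(F4)] $\theta_{w_J}\cong\out\on$, where the translations $\on$ and $\out$ are biadjoint and $\on\out$ is a direct sum of copies of the identity. The functor $\on$ sends the $L(y)$ with $J\subseteq D(y)$ bijectively to the simple modules of a singular block, and kills the other $L(y)$.
\end{itemize}

\subsection{Indecomposability Conjecture}

Let $f(x,y)$ be the number of indecomposable summands of $M(x,y)$. The conjecture says that $f(x,y)\leq1$. The next three results are needed only in Section~\ref{s5}.
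\begin{itemize}
\item[(I1)] $f(x,y)$ depends only on the left cells of $x$ and $y$, and $f(x,y)=f(w_0y,w_0x)$, see \cite[Sections~3.1 and~3.2]{CMZ19}.
\item[(I2)] $f(x,y)\leq1$ if $\sh(x)=\sh(y)$, see \cite[Section~5]{KiM16}.
\item[(I3)] For $n=7$, we have $f(x,y)\leq1$ if $x$ lies in a proper standard parabolic subgroup. Indeed, \cite[Corollary~43]{CMZ19} transfers the question to the Levi subalgebra, and \cite{CMZ19} proves the conjecture for $n\leq6$.
\end{itemize}

\subsection{Kostant's Problem}\label{s2.6}

Let $U=U(\mathfrak{sl}_n)$, let $I_y$ be the annihilator of $L(y)$, and let $\mathcal{L}(-,-)$ denote the bimodule of adjointly finite linear maps. Then $y$ is positive when the inclusion $U/I_y\subseteq\mathcal{L}(L(y),L(y))$ is an equality. We transport this inclusion to $\mathcal{O}_0$ by the Bernstein-Gelfand equivalence $-\otimes_U\Delta(e)$. For $N\in\mathcal{O}_0$, put
\[ F_y(N)=\mathcal{L}(L(y),N)\otimes_U\Delta(e),\qquad \overline{\Delta}_y=\Delta(e)/I_y\Delta(e). \]
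Thus $\overline{\Delta}_y\subseteq F_y(L(y))$, with equality exactly when $y$ is positive. The functor $F_y$ commutes with projective functors, and $\Hom(P(x),F_y(N))\cong\Hom(\theta_xL(y),N)$, see \cite[Kapitel~6]{Ja83}. Hence the numbers
\[ m_y(x)=[\overline{\Delta}_y:L(x)],\qquad h_y(x)=\dim\Hom(\theta_xL(y),L(y)) \]
satisfy $m_y(x)\leq h_y(x)$, and \emph{$y$ is positive if and only if $m_y=h_y$}. Adjunction and duality give $h_y(x)=h_y(x^{-1})$.

For an involution $x$, the socle of $\overline{\Delta}_x$ is $L(x)$. This is Duflo's theorem \cite{Du77}, since $x$ is the only involution in its left cell. As $x\leq_Ly$ is equivalent to $I_y\subseteq I_x$, we get
\begin{equation}\label{duflo}
m_y(x)\geq1\quad\text{for every involution }x\leq_Ly.
\end{equation}
Positivity is constant on left cells by \cite[Theorem~61]{MS08}. By \cite[Theorem~1.1]{K10}, an element $w\in\langle s_j\mid j\in J\rangle$ is positive for the Levi subalgebra if and only if $ww_Jw_0$ is positive. For maximal $J$ the latter elements include all $u\ominus v$. Since $m$ and $h$ are multiplicative over the factors of the Levi subalgebra, \eqref{skew} shows that
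\begin{equation}\label{concat}
\text{a concatenation of positive lattice words is positive.}
\end{equation}

\section{Knuth Moves and Consecutive Patterns}\label{s3}

\begin{lem}\label{move}
If $\kappa_i$ is defined on both $x$ and $y$, then $M(x,y)\cong M(\kappa_ix,\kappa_iy)$.
\end{lem}

\begin{proof}
Put $x^*=\kappa_ix$ and $y^*=\kappa_iy$, and write $\{i,i+1\}=\{j,k\}$ with $j\in D(y)$. If $k\in D(x)$, then both modules vanish by (F1). So let $j\in D(x)$. We compute $\theta_{(x^*)^{-1}}\theta_jL(y)$ in two ways.

Since $k\in D(x^*)$, the exact functor $\theta_{(x^*)^{-1}}$ kills $L(z)$ unless $k\in D(z)$. By (F3) and \eqref{star}, the only composition factor of $\theta_jL(y)$ with $k\in D(z)$ is a single copy of $L(y^*)$. So we obtain $M(x^*,y^*)$.

By (F2), the same module is the direct sum of the $M(z,y)^{\oplus\mu(x^*,z)}$ with $j\in D(z)$. The terms with $k\in D(z)$ vanish. By \eqref{star}, what remains is a single copy of $M(x,y)$.
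\end{proof}

We write $(x,y)\xrightarrow{i}(\kappa_ix,\kappa_iy)$ and let $\approx$ be the equivalence relation generated by these steps. By Lemma~\ref{move} and (F1), they preserve the property $x\leq_Ly$.

The next lemma is known, see \cite[Proposition~8.14]{KMM23}. We include its proof.

\begin{lem}\label{iso}
If $y$ is Kostant positive and $\theta_xL(y)\cong\theta_{x'}L(y)\neq0$, then $x=x'$.
\end{lem}

\begin{proof}
The module $F_y(\theta_xL(y))\cong\theta_x\overline{\Delta}_y$ is a quotient of $P(x)$. It is non-zero, because its space of homomorphisms from $P(x)$ is $\operatorname{End}(\theta_xL(y))$. So its top is $L(x)$. For the same reason its top is $L(x')$.
\end{proof}

\begin{lem}\label{loop}
Let $u,x\in\Sn_k$ satisfy $\Inv(x)\subseteq\Inv(u)$, and suppose that $(x,u)\approx(x',u)$ with $x'\neq x$. Then every $w\in\Sn_n$ with a consecutive pattern $p\sim_Lu$ is Kostant negative.
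\end{lem}

\begin{proof}
The given moves also apply to $p$. They fix $\mathtt{P}_p$ and bring $\mathtt{Q}_p=\mathtt{Q}_u$ back to itself, so they return $p$ to itself. Embed $\Sn_k$ in $\Sn_n$ at the positions of the pattern. The shifted moves give $(x,w)\approx(x',w)$, and $x\leq_Lu\sim_Lp\leq_Lw$ by \eqref{weak}. Hence $M(x,w)\cong M(x',w)\neq0$, and Lemma~\ref{iso} applies.
\end{proof}

\begin{thm}\label{patterns}
A permutation $w\in\Sn_n$ is Kostant negative if some element of its left cell has one of the following consecutive patterns:
\[ \w{2143},\quad\w{3142},\quad\w{14325},\quad\w{15324},\quad\w{25314},\quad\w{24315}. \]
\end{thm}

\begin{proof}
The first two patterns lie in the left cell of $\w{1122}$, and the other four in that of $\w{12113}$. By Section~\ref{s2.2}, $w$ itself has a consecutive pattern in one of these cells. Now apply Lemma~\ref{loop} to
\begin{gather*}
(\w{1123},\w{1122})\xrightarrow{1}(\w{1213},\w{1212})\xrightarrow{2}(\w{1231},\w{1122}),\\
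(\w{12123},\w{12113})\xrightarrow{1}(\w{11223},\w{11213})\xrightarrow{3}(\w{11232},\w{11231})\xrightarrow{1}(\w{12132},\w{12131})\xrightarrow{3}(\w{12312},\w{12113}).
\end{gather*}
In both lines the initial pair has the required inclusion of inversion sets.
\end{proof}

\section{Kostant's Problem up to $A_6$}\label{s4}

\subsection{Negative Cases}

In each row of Table~\ref{t1} we have $\Inv(x)\subseteq\Inv(u)$, and the listed moves, performed from left to right, take $(x,u)$ to $(x',u)$. So Lemma~\ref{loop} applies to all fifteen words $u$.

\begin{table}[ht]
\caption{Sequences of moves that fix $u$ and change $x$}\label{t1}
\small
$\begin{array}{|l|l|l|l|}
\hline
u&x&\text{moves}&x'\\ \hline
\w{1122}&\w{1123}&1,2&\w{1231}\\
\w{12113}&\w{12123}&1,3,1,3&\w{12312}\\ \hline
\w{112122}&\w{112132}&1,3,2,4&\w{123121}\\
\w{112323}&\w{112324}&4,1,2,4&\w{123412}\\
\w{121113}&\w{121123}&1,2,4,2,1,4&\w{121312}\\
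\w{121233}&\w{121234}&1,3,4,1&\w{121342}\\ \hline
\w{1112322}&\w{1112324}&2,3,1,2,4,2,1,5,3,2&\w{1212341}\\
\w{1121232}&\w{1121342}&1,5,4,2,4,5&\w{1231241}\\
\w{1123122}&\w{1123124}&1,2,4,2,1,5&\w{1123241}\\
\w{1123213}&\w{1123214}&5,4,1,2,4,5&\w{1234112}\\
\w{1211113}&\w{1211123}&1,2,3,5,3,2,1,5&\w{1211312}\\
\w{1211233}&\w{1211234}&1,2,4,5,2,1&\w{1211342}\\
\w{1212313}&\w{1212314}&4,3,1,2,4,5,2,1,3,4&\w{1213412}\\
\w{1213124}&\w{1213234}&1,3,5,3,1,3,5,3&\w{1234123}\\
\w{1231214}&\w{1231234}&3,1,3,5,3,1,3,5&\w{1231423}\\ \hline
\end{array}$
\end{table}

\subsection{A Test for Positivity}

Fix $y\in\Sn_n$. We call $y_1$ a \emph{$J$-residue} of $x$ if $(x,y)\approx(a,y_1)$ for some $a\sim_Lw_J$. This notion depends only on the left cell of $x$.

\begin{lem}\label{test}
We have $m_y(x)=h_y(x)$ in each of the following cases:
\begin{itemize}
\item[(a)] $x\not\leq_Ly$ or $x^{-1}\not\leq_Ly$;
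\item[(b)] $x$ is an involution which has a residue;
\item[(c)] for some $J$, a $J$-residue of $x$ differs from a $J$-residue of $x^{-1}$;
\item[(d)] $\sh(x)=\sh(y)$.
\end{itemize}
\end{lem}

\begin{proof}
In case (a) we have $h_y(x)=0$ by (F1). So assume $x,x^{-1}\leq_Ly$. Suppose that $(x,y)\approx(a,y_1)$ and $(x^{-1},y)\approx(b,y_2)$ with $a\sim_Lb\sim_Lw_J$. Since $\mathtt{P}_a=\mathtt{P}_x$, we have $a^{-1}\sim_Lx^{-1}$. So the second sequence of moves takes $(a^{-1},y)$ to a pair $(g,y_2)$ with $\mathtt{P}_g=\mathtt{Q}_a$ and $\mathtt{Q}_g=\mathtt{Q}_b$. This means $g=w_J$. Lemma~\ref{move} and adjunction give
\begin{align*}
\Hom(M(x,y),L(y))&\cong\Hom(M(a,y_1),L(y))\cong\Hom(L(y_1),M(a^{-1},y))\\
&\cong\Hom(L(y_1),\theta_{w_J}L(y_2))\cong\Hom(\on L(y_1),\on L(y_2)).
\end{align*}
Thus $h_y(x)\leq\delta_{y_1,y_2}$ by (F4). This proves (c), and with \eqref{duflo} it proves (b).

In case (d), \eqref{order} gives $x\sim_Ly\sim_Lx^{-1}$. So $x$ is an involution, and every sequence of moves defined on $x$ is defined on $y$. Some sequence takes $x$ into the left cell of a $w_J$ of the same shape, so (b) applies.
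\end{proof}

By (a) and (d), we only need to consider $x$ with $x,x^{-1}\leq_Ly$ and $\sh(x)\succ\sh(y)$. We call such $x$ \emph{relevant}.

\subsection{Fully Commutative Cases}

Suppose that $\mathtt{Q}_w$ has at most two rows. In its lattice word, read the first occurrence of each letter as an opening bracket and the second as a closing bracket. Matched pairs of positions are \emph{arcs} and unmatched positions are \emph{rays}. This diagram determines the left cell. The descents correspond to the \emph{short} arcs $(i,i+1)$.

On brackets, the Knuth moves read $\texttt{()(}\leftrightarrow\texttt{(()}$ and $\texttt{())}\leftrightarrow\texttt{)()}$. So a move carries a short arc past a neighbouring point, which keeps its partner or remains a ray.

The following is the positive half of the main theorem of \cite{MMM24}, where these diagrams are also used.

\begin{prop}\label{fc}
If $\sh(y)$ has at most two rows and no arc of $y$ starts immediately after another one ends, then $y$ is Kostant positive.
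\end{prop}

\begin{proof}
Let $x\leq_Ly$. By \eqref{order}, $\sh(x)$ has at most two rows, and each short arc of $x$ is an arc of $y$. Move one such arc to positions $1,2$ in both diagrams. The relation $\leq_L$ persists, so we can repeat this on the remaining points. If $x$ has $k$ arcs, then after $k$ rounds it lies in the left cell of $s_1s_3\cdots s_{2k-1}$. Hence all arcs of $x$ are arcs of $y$, and $x$ has a residue whose diagram consists of $k$ short arcs followed by the diagram of $y$ with the arcs of $x$ erased.

The rays of $y$ cut its diagram into intervals. By hypothesis, the arcs in each interval form one nested chain. No ray of $x$ lies under an arc of $x$, so the arcs of $x$ form an innermost part of each chain. The residue shows how many arcs were erased from each interval, and therefore determines the left cell of $x$. So every relevant $x$ falls under Lemma~\ref{test}(b) or (c).
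\end{proof}

\subsection{Remaining Positive Cases}

The two shapes that occur here are studied for all $n$, by other means, in \cite{CM26b,KoM26}.

\begin{prop}\label{hook}
If $\sh(y)=(n-2,1,1)$ and $D(y)=\{i,j\}$ with $j\geq i+2$, then $y$ is Kostant positive.
\end{prop}

\begin{proof}
On a hook shape, a Knuth move shifts one descent by one step and keeps the others. A relevant $x$ has at most two rows and at most two arcs. These arcs cannot be nested. Indeed, if the inner arc were $(i,i+1)$, then $\kappa_{i-1}$ would produce the descent sets $\{i-1,i+1\}$ for $x$ and $\{i-1,j\}$ for $y$, against \eqref{order}. For the inner arc $(j,j+1)$, use $\kappa_j$.

So $x$ and $x^{-1}$ lie in the left cells of $e$, $s_i$, $s_j$ or $s_is_j$. By Lemma~\ref{test}(b), only $x=s_js_{j-1}\cdots s_i$ and its inverse remain. The moves $i,i+1,\dots,j-2$ take $(x,y)$ to $(s_js_{j-1},y_1)$ with $D(y_1)=\{j-1,j\}$. Hence
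\[ h_y(x)=\dim\Hom(\theta_{j-1}L(y_1),\theta_jL(y)). \]
By (F3), the top $L(y_1)$ of the first module is not a composition factor of the second. Thus $h_y(x)=0$.
\end{proof}

\begin{prop}\label{sporadic}
The word $y=\w{1231124}$ is Kostant positive.
\end{prop}

\begin{proof}
We have $\sh(y)=(4,2,1)$ and $D(y)=\{3,4\}$. The only relevant element of shape $(5,1,1)$ is $w_{\{3,4\}}$, which falls under Lemma~\ref{test}(b). Every other relevant $x$ has at most two rows, and its diagram is a chain of $k\leq3$ nested arcs around the descent $3$ or $4$. For $k=2$ and $k=3$, the lattice words of these cells move as follows:
\begin{align*}
(\w{1231245},y)&\xrightarrow{2,4}(\w{1213425},\w{1211324}),&
(\w{1234125},y)&\xrightarrow{4,2}(\w{1213425},\w{1213214}),\\
(\w{1231234},y)&\xrightarrow{2,1,3}(\w{1122334},\w{1121324}),&
(\w{1234123},y)&\xrightarrow{4,5,3,1,3,5}(\w{1122334},\w{1122314}).
\end{align*}
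Here $\w{1213425}\sim_Ls_2s_5$ and $\w{1122334}\sim_Ls_1s_3s_5$. The two residues in each line differ, so Lemma~\ref{test}(b) or (c) applies.

For $k\leq1$, only $x=s_3s_4$ and $x=s_4s_3$ are not covered by (b). For both, $h_y(x)=\dim\Hom(\theta_3L(y),\theta_4L(y))$. No such homomorphism is injective: since $4\in D(ys_3)$, the factor $L(ys_3)$ of the source does not occur in the target. By (F3), each one therefore factors through the top of the source, and $h_y(x)\leq1$. On the other hand, $L(s_3s_4s_3)$ occurs once in $\Delta(e)$ and survives in $\overline{\Delta}_y$ by \eqref{duflo}. As $\Delta(s_3s_4s_3)\subset\Delta(x)\subset\Delta(e)$, the image of $\Delta(x)$ in $\overline{\Delta}_y$ is non-zero. So $m_y(x)\geq1$.
\end{proof}

\subsection{The Classification}

Let $\mathcal{P}$ consist of the word $\w{1}$ and the words in the middle column of Table~\ref{t2}.

\begin{table}[ht]
\caption{The words $pvr$ in the proof of Theorem~\ref{main}}\label{t2}
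\small
\begin{tabular}{|l|l|l|}
\hline
$p$&words in $\mathcal{P}$&other words\\ \hline
\texttt{1}&\texttt{12 11232 112342 1123452}&\texttt{1122 112122 1112322 1121232 1123122}\\ \hline
\texttt{12}&\texttt{123 1213 1212343}&\texttt{12113 121113 121233 1211113}\\
&&\texttt{1211233 121\underline{2133} 1212313}\\ \hline
\texttt{123}&\texttt{1234 12314 123124 1231124}&\texttt{1\underline{23114} 1\underline{231114} 1231214}\\ \hline
\texttt{1213}&\texttt{12134 121314}&\texttt{1\underline{2132} 1\underline{213122} 12\underline{13114} 1213124}\\
\texttt{1234}&\texttt{12345 123415 1234125}&\texttt{12\underline{34115}}\\ \hline
\texttt{11232}&\texttt{112324}&\texttt{112323 1123213 11\underline{23214}}\\
\texttt{12134}&\texttt{121342 121345 1213415}&\\
\texttt{12314}&\texttt{123145 1231415}&\texttt{12\underline{3142}}\\
\texttt{12345}&\texttt{123456 1234516}&\\ \hline
\texttt{112324}&\texttt{1123245}&\texttt{112\underline{3243}}\\
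\texttt{112342}&\texttt{1123423 1123425}&\\
\texttt{121314}&\texttt{1213145}&\texttt{121\underline{3142}}\\
\texttt{121342}&\texttt{1213425}&\texttt{1\underline{213423}}\\
\texttt{121345}&\texttt{1213452 1213456}&\\
\texttt{123124}&\texttt{1231245}&\texttt{1\underline{231243}}\\
\texttt{123145}&\texttt{1231452 1231456}&\\
\texttt{123415}&\texttt{1234156}&\texttt{123\underline{4152}}\\
\texttt{123456}&\texttt{1234567}&\\ \hline
\end{tabular}
\end{table}

\begin{thm}\label{main}
For $n\leq7$ and $w\in\Sn_n$, the following are equivalent:
\begin{itemize}
\item[(a)] $w$ is Kostant positive;
\item[(b)] no consecutive pattern of $w$ lies in the left cell of a word $u$ from Table~\ref{t1};
\item[(c)] the lattice word in the left cell of $w$ is a concatenation of words from $\mathcal{P}$.
\end{itemize}
\end{thm}

\begin{proof}
Lemma~\ref{loop} and Table~\ref{t1} show that (a) implies (b).

We prove that (b) implies (c) by induction on $n$. By Section~\ref{s2.2}, we may assume that $w$ is a lattice word. Condition (b) passes to segments, so we may also assume that $w$ is prime and $n>1$. Let $r$ be its last letter. By induction $w=pvr$, where $p\in\mathcal{P}$ and $v$ is a possibly empty concatenation of words from $\mathcal{P}$. Since $vr$ is not a lattice word, we have $r\geq2$, and each factor of $v$ contains $r-1$ and $r$ equally often. Since $w$ is a lattice word, $p$ contains $r-1$ more often than $r$.

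Table~\ref{t2} lists all words $pvr$ of length at most seven with these properties. Those in the last column violate (b). Indeed, the ones without underlining appear in Table~\ref{t1}. The underlined segments of lengths four and five lie in the left cells of $\w{1122}$ and $\w{12113}$, respectively, and
\[ \w{231114}\sim_L\w{121113},\quad \w{213122}\sim_L\w{112122},\quad \w{213423}\sim_L\w{112323},\quad \w{231243}\sim_L\w{121233}. \]
Hence $w\in\mathcal{P}$.

To see that (c) implies (a), it suffices by \eqref{concat} to show that the words in $\mathcal{P}$ are positive. Proposition~\ref{hook} covers $\w{121314}$, $\w{1213145}$, $\w{1213415}$ and $\w{1231415}$. Proposition~\ref{sporadic} covers $\w{1231124}$. All the others satisfy the hypothesis of Proposition~\ref{fc}.
\end{proof}

The words in $\mathcal{P}$ are prime, and there are $1,1,1,2,4,9,19$ of them in lengths $1,\dots,7$. Counting concatenations gives $1,2,4,9,21,51,125$ positive left cells. So $107$ of the $232$ involutions in $\Sn_7$ are negative, as listed in \cite[Table~4]{CM25}. To compare the two answers, note that the non-prime words of length seven are the cells of \cite[Table~1]{CM25}. The nineteen words of length seven in $\mathcal{P}$ are the fifteen positive entries of \cite[Table~2]{CM25} and the four involutions in Cases (6), (10) and (11) of \cite[Section~4.5]{CM25}.

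\section{Indecomposability for $\mathfrak{sl}_7$}\label{s5}

One pair of cells cannot be handled by Knuth moves alone, so we treat it first.

\begin{lem}\label{special}
For $y=\w{1112322}$, the module $M(\w{3245671},y)$ has simple top.
\end{lem}

\begin{proof}
Let $J=\{1,2\}$, so that $\w{3245671}=w_Js_3s_4s_5s_6$. Put $\Theta=\on\theta_3\theta_4\theta_5$ and $X=\Theta\theta_6L(y)$. By (F2), our module is $\out X$, and $\out\Theta L(z)\cong M(\w{3245617},z)$ for all $z$. By (F4) and adjunction, it suffices to show that $X$ has simple top.

The moves $4,3,2$ take $(\w{3245617},y)$ to $(w_J,\w{1112232})$. Applying $\on$ to the resulting isomorphism and using (F4), we find that $S:=\Theta L(y)\cong\on L(\w{1112232})$ is simple. These moves involve only the first six positions, where $y$ and $ys_6$ have the same pattern. So $\Theta L(ys_6)\neq0$ as well. By (F3), $X$ is filtered by two copies of $S$ and by modules $\Theta L(z)$, not all zero, where $L(z)$ runs over the other composition factors of $\theta_6L(y)$.

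Consider such a $z$ with $\Theta L(z)\neq0$. Then $1\in D(z)$ by (F1), and $6\notin D(z)$. Also $3,4\notin D(z)$, because $\theta_3$ and $\theta_4$ commute with $\theta_6$ and kill $L(y)$. A lattice word of content $(3,3,1)$ with a descent at $1$ and ascents at $3$ and $4$ must be $\w{1112322}$, which has a descent at $6$. Hence $\sh(z)\neq\sh(y)$. So $z$ lies strictly below $y$ in the two-sided order, and $L(z)$ has smaller Gelfand-Kirillov dimension than $L(y)$.

Projective functors do not increase this dimension. By adjunction, every simple submodule or quotient of $X$ has the same Gelfand-Kirillov dimension as $L(y)$. So the top of $X$ is $S$ or $S\oplus S$. In the second case, the radical of $X$ would be a non-zero submodule all of whose composition factors have smaller dimension, which is impossible.
\end{proof}

Call a pair $(u,b)$ of lattice words of length seven \emph{bad} if $f(w_0b,u)>1$. By (I1), the conjecture for $\mathfrak{sl}_7$ says that there is no bad pair.

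\begin{lem}\label{bad}
Let $(u,b)$ be bad. Then:
\begin{itemize}
\item[(a)] $(b,u)$ is bad, and so is $(\kappa_iu,\kappa_ib)$ whenever it is defined;
\item[(b)] $u$ and $b$ have no common ascent, and $\sh(b)'\succ\sh(u)$;
\item[(c)] $u$ and $b$ are prime, and each has at least two ascents;
\item[(d)] if $\kappa_iu$ is defined and occurs in no bad pair, then $b$ has no ascent in $\{i,i+1\}$.
\end{itemize}
\end{lem}

\begin{proof}
Part (a) follows from (I1) and Lemma~\ref{move}, as $\kappa_i(w_0b)=w_0\kappa_ib$. Part (b) follows from (F1), \eqref{order} and (I2). If $b$ is not prime, then by \eqref{skew} the left cell of $w_0b$ meets a proper standard parabolic subgroup, against (I3). A lattice word of length seven in the letters $1,2$ is never prime: either its last unmatched $1$ starts a proper lattice suffix, or that $1$ is the first letter and the rest is a lattice word. So $b$ contains a $3$ and has at least two ascents. By symmetry this proves (c). In (d), an ascent of $b$ in $\{i,i+1\}$ would be the only one there by (b). Then $\kappa_ib$ would be defined, contradicting (a).
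\end{proof}

\begin{thm}
For all $x,y\in\Sn_7$, the module $\theta_xL(y)$ is zero or indecomposable.
\end{thm}

\begin{proof}
A partition of $7$ which does not dominate $(4,2,1)$ is dominated by $(3,3,1)$ or by $(4,1,1,1)$. So by Lemma~\ref{bad}(b), in a bad pair either one of the contents dominates $(4,2,1)$, or both equal $(3,3,1)$. As prime words of length seven contain a $3$, we need the prime words of contents $(5,1,1)$, $(4,2,1)$ and $(3,3,1)$. They are found by inserting a $3$ into the lattice words of length six in the letters $1,2$. There are thirteen: the eight words $u$ in Table~\ref{t3}, and the following five of content $(3,3,1)$, shown with their ascents:
\begin{equation}\label{five}
\begin{array}{ccccc}
\w{1112322}&\w{1112232}&\w{1121322}&\w{1123122}&\w{1121232}\\
\{3,4\}&\{3,5\}&\{2,4\}&\{2,3,5\}&\{2,4,5\}
\end{array}
\end{equation}

\begin{table}[ht]
\caption{Ascents allowed by Lemma~\ref{bad} for a partner $b$ of $u$. A dot marks a factorization into lattice words.}\label{t3}
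\small
$\begin{array}{|l|l|l|l|}
\hline
u&\text{ascents}&\text{moves}&\text{allowed}\\ \hline
\w{1122113}&2,6&\kappa_1u=\kappa_2u=\w{12}\cdot\w{12113},\quad\kappa_5u=\w{112213}\cdot\w{1}&4\\
\w{1211132}&1,5&\kappa_1u=\w{1}\cdot\w{121132},\quad\kappa_4u=\kappa_5u=\w{12113}\cdot\w{12}&3\\
\w{1121223}&2,4,6&\kappa_1u=\w{12}\cdot\w{11223},\quad\kappa_4u=\w{1122}\cdot\w{123}&3\\
\w{1213122}&1,3,5&\kappa_2u=\w{123}\cdot\w{1122},\quad\kappa_5u=\w{12132}\cdot\w{12}&4\\
\w{1122132}&2,5&\kappa_1u=\kappa_2u=\w{12}\cdot\w{12132},\quad\kappa_4u=\kappa_5u=\w{11223}\cdot\w{12}&\text{none}\\ \hline
\w{1211113}&1,6&\kappa_1u=\w{1}\cdot\w{121113},\quad\kappa_5u=\w{121113}\cdot\w{1}&3,4\\ \hline
\w{1112223}&3,6&\kappa_2u=\kappa_3u=\w{1121223}&1,5\\
\w{1211322}&1,4&\kappa_3u=\kappa_4u=\w{1213122}&2,6\\ \hline
\end{array}$
\end{table}

The first five words in Table~\ref{t3} occur in no bad pair, since a partner would have at most one ascent.

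A partner of the sixth word has ascents exactly at $3$ and $4$ and contains a $3$, so it begins with $\w{11123}$. Being prime, it does not end in $1$, so it is $\w{1112322}$. The product of $w_0$ and $\w{1211113}$ is $\w{3245671}$, so this pair is not bad by Lemma~\ref{special}.

We have now excluded the three words of contents $(5,1,1)$ and $(4,2,1)$. Thus both members of any bad pair have content $(3,3,1)$. The moves in the last two rows lead to words already excluded, and no prime word of content $(3,3,1)$ has ascent set $\{1,5\}$ or $\{2,6\}$. This excludes the last two words of the table.

So both members of a bad pair appear in \eqref{five}. The only two words there without a common ascent are $\w{1121322}$ and $\w{1112232}$. The move $\kappa_2$ takes them to $\w{1112322}$ and $\w{1121232}$, which share the ascent $4$. Hence there is no bad pair.
\end{proof}

\end{document}
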